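\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Optimal First-Order Rates for Linearly Constrained Bilevel Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

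\begin{document}
\maketitle

\begin{abstract}
We consider bilevel problems with a strongly convex lower level subject to linear inequalities. Shen, Zhang, Huang and Shen reach an $\epsilon$-stationary point of the penalty reformulation with $O(\epsilon^{-3})$ gradient calls, under a rank condition or a constraint qualification, and ask whether $O(\epsilon^{-2})$ is possible. We show that the answer depends on the rank $m$ of the constraints. If $m$ is unrestricted, it is no: every algorithm, deterministic or randomized, needs $\Omega(\epsilon^{-3})$ calls, even for a quadratic lower level with constraints $y\ge0$. We match this bound with a single-loop method that needs neither full row rank nor a constraint qualification. If $m$ is fixed and the lower-level Hessian is Lipschitz, the answer is yes: $O(\sqrt m\,\epsilon^{-2})$ calls suffice, without strict complementarity and without logarithmic factors. The Lipschitz Hessian cannot be dropped.
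\end{abstract}

\section{Introduction}

Bilevel optimization (BLO) models decisions that act through the solution of a second optimization problem, as in hyperparameter tuning and network design. We study the linearly constrained problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^{d_x}}\Phi(x)=f(x,y^*(x)),\qquad y^*(x)=\argmin_{y\in\Yc(x)}g(x,y),
\end{equation}
where $\Yc(x)=\{y\in\R^{d_y}:h(x,y)\le0\}$, $h(x,y)=Bx+Ay-b\in\R^{d_h}$, and the lower-level (LL) objective $g$ is strongly convex in $y$. Since $\Phi$ can have kinks where the active set changes, the first-order methods of \cite{kwon,blocc,sflcb} work with the penalty function
\begin{equation}\label{eq:penalty}
\Phi_\delta(x)=\min_{y\in\Yc(x)}\max_{z\in\Yc(x)}\Big\{f(x,y)+\frac1\delta\big[g(x,y)-g(x,z)\big]\Big\}.
\end{equation}
They seek a point with $\|\nabla\Phi_\delta(x)\|\le\epsilon$ for $\delta=\Theta(\epsilon)$. We use the same criterion.

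The closest work is that of Shen, Zhang, Huang and Shen \cite{sflcb}. Their single-loop algorithm SFLCB has complexity $O(\epsilon^{-3})$ in two cases: when $A$ has full row rank, and when $B=0$ and the linear independence constraint qualification (LICQ) holds at the initial point. For $B=0$ without LICQ their bound is $O(\epsilon^{-4})$. They ask whether the rate $O(\epsilon^{-2})$ of unconstrained BLO can be attained with constraints. Our contributions are the following (see Table~\ref{tab}).

\begin{itemize}[leftmargin=*]
\item We prove the single-loop rate $O(\epsilon^{-3})$ whenever $\range(B)\subseteq\range(A)$ (Theorem~\ref{thm:single}). This covers all cases of \cite{sflcb}. It is exactly the condition under which $\nabla\Phi_\delta$ is guaranteed to exist (Proposition~\ref{prop:range}).
\item When $\nabla^2g$ is Lipschitz, we reduce the number of gradient calls to $O(\sqrt m\,\epsilon^{-2})$, where $m=\rank A$ (Theorem~\ref{thm:lazy}). The active set may change freely. For fixed $m$, this rate is optimal among deterministic methods.
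\item We prove that $\Omega(\epsilon^{-3})$ calls are necessary when $m$ is unrestricted, even for randomized algorithms, quadratic $g$, and smooth $f$ known in advance (Theorem~\ref{thm:lower}). Inequality constraints therefore make BLO strictly harder.
\end{itemize}

\begin{table}[h]
\centering
\caption{Gradient calls needed to find an $\epsilon$-stationary point of $\Phi_\delta$ with $\delta=\Theta(\epsilon)$.}\label{tab}
\medskip
\small
\begin{tabular}{llll}
\toprule
\textbf{Result}&\textbf{LL constraint}&\textbf{Further conditions}&\textbf{Complexity}\\
\midrule
\cite{sflcb}&$A$ of full row rank&none&$O(\epsilon^{-3})$\\
\cite{sflcb}&$B=0$&LICQ at the initial point&$O(\epsilon^{-3})$\\
\cite{sflcb}&$B=0$&none&$O(\epsilon^{-4})$\\
\cite{jxcc}&linear in $y$&LICQ, strict complementarity (Section~\ref{sec:related})&$\tilde O(\epsilon^{-2})$\\
\midrule
Theorem~\ref{thm:single}&$\range(B)\subseteq\range(A)$&none&$O(\epsilon^{-3})$\\
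Theorem~\ref{thm:lazy}&same, $\rank A=m$&$\nabla^2g$ Lipschitz&$O(\sqrt m\,\epsilon^{-2})$\\
Theorem~\ref{thm:lower}&$y\ge0$&holds even for quadratic $g$&$\Omega(\epsilon^{-3})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Related works}\label{sec:related}

\textbf{BLO without constraints.}
With Lipschitz Hessians, the smoothness constant of $\Phi_\delta$ does not depend on $\delta$. Chen, Ma and Zhang \cite{cmz} used this to obtain $\tilde O(\epsilon^{-2})$. Gu, Wu and Yang \cite{sgha} give a single-loop method with complexity $O(\epsilon^{-2})$.

\textbf{BLO with constraints.}
Bounds of $\tilde O(\epsilon^{-3})$ for \eqref{eq:penalty} appear in \cite{kwon,blocc}, and \cite{sflcb} removed the logarithm. Jiang, Xiao, Chen and Chen \cite{jxcc} report a $\delta$-independent smoothness constant and the rate $\tilde O(\epsilon^{-2})$. According to \cite{jhhz}, that analysis assumes LICQ and strict complementarity, and \cite{jhhz} proves that imposing both at every $x$ forces the active set to be constant. Our results concern the general case, where it changes. Other works use different targets: Goldstein stationarity of $\Phi$ \cite{kpwzs}, stationarity of a barrier surrogate \cite{hg}, or approximate KKT points \cite{shwl}.

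Our first method simplifies SFLCB and, like it, relies on an error bound of the type proved by Zhang and Luo \cite{zl}. Our second borrows the idea of reusing old curvature information from the lazy Hessian methods of Doikov, Chayti and Jaggi \cite{dcj}.

\textbf{Lower bounds.}
Chain constructions for stationary points are due to Carmon, Duchi, Hinder and Sidford \cite{cdhs1,cdhs2}. Our chain, with convex links and one-sided site potentials, is modeled on \cite{cdhs2}. Kornowski \cite{kor} uses a chain of chains to obtain a tight bound for Goldstein stationarity against zero-respecting algorithms. Our instance also has two levels. These bounds concern oracles for the objective itself and do not apply to a bilevel oracle, which can be queried at any $y$. We use the resisting oracle of \cite{ny} against deterministic algorithms. Against randomized ones we adapt the Gaussian conditioning and truncated likelihood arguments of Simchowitz, El Alaoui and Recht \cite{ser}.

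\section{Preliminaries}

\textbf{Notation.} Norms are Euclidean for vectors and spectral for matrices, and $[\cdot]_+$ is the entrywise positive part. For $t\in\{0,\delta\}$ we put
\[
g_t=g+tf,\qquad y_t^*(x)=\argmin_{y\in\Yc(x)}g_t(x,y),\qquad\psi_t(x)=g_t(x,y_t^*(x)).
\]
Thus $y_0^*=y^*$ and $\Phi_\delta=(\psi_\delta-\psi_0)/\delta$. Let $\sigma_A$ be the maximum of $\|A_I^\dagger\|$ over sets $I$ of linearly independent rows. For an initial point $(x_0,y_0)$, let
\[
\Delta=\Phi(x_0)-\inf\Phi,\qquad D_0=\|y_0-y^*(x_0)\|+\|\nabla_yg(x_0,y^*(x_0))\|.
\]

The next three assumptions are those of \cite{sflcb}. We state them on the whole space, because both SFLCB and our methods evaluate gradients at infeasible points.

\begin{assumption}\label{as:1}
Every set $\Yc(x)$ is nonempty, and $\inf\Phi>-\infty$.
\end{assumption}
\begin{assumption}\label{as:2}
The maps $f$, $\nabla f$, $\nabla g$ have Lipschitz constants $l_{f,0}$, $l_{f,1}$, $l_{g,1}$.
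\end{assumption}
\begin{assumption}\label{as:3}
Every function $g(x,\cdot)$ is $\mu_g$-strongly convex.
\end{assumption}

Throughout, $0<\epsilon\le1$ and $0<\delta\le\min\{1,\mu_g/(2l_{f,1})\}$. Then $g_t$ is $L$-smooth, and $\mu$-strongly convex in $y$, with $L=l_{g,1}+\mu_g/2$ and $\mu=\mu_g/2$.

\begin{definition}
A point $x$ is \emph{$\epsilon$-stationary} if $\|\nabla\Phi_\delta(x)\|\le\epsilon$. An \emph{oracle call} returns $f,g,\nabla f,\nabla g$ at one point $(x,y)$. The data $A,B,b$ are known, and \emph{complexity} means the number of oracle calls.
\end{definition}

\section{Reformulation}\label{sec:reform}

We first determine when the stationarity criterion is well defined. The proofs are in Appendix~\ref{app:reform}.

\begin{assumption}\label{as:range}
$\range(B)\subseteq\range(A)$, that is, $B=AP$ for some matrix $P$.
\end{assumption}

This holds if $A$ has full row rank, and also if $B=0$. The substitution $y\mapsto y+Px$ then makes the feasible set independent of $x$ and leaves $\Phi$ and $\Phi_\delta$ unchanged. It yields the following standard facts.

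\begin{lemma}\label{lem:basic}
Under Assumptions~\ref{as:1}--\ref{as:3} and~\ref{as:range},
\[
\nabla\psi_t(x)=F_t(x,y_t^*(x)),\qquad\text{where }F_t=\nabla_xg_t-P^\top\nabla_yg_t.
\]
The maps $y_t^*$ and $\nabla\psi_t$ are Lipschitz, with constants depending only on $\mu,L,\|P\|$. Moreover,
\[
\|y_\delta^*(x)-y^*(x)\|\le\delta l_{f,0}/\mu_g,\qquad0\le\Phi(x)-\Phi_\delta(x)\le\delta l_{f,0}^2/\mu_g .
\]
\end{lemma}

\begin{proposition}\label{prop:range}
Suppose every $\Yc(x)$ is nonempty and Assumption~\ref{as:range} fails. Then there are $f,g$ satisfying Assumptions~\ref{as:1}--\ref{as:3}, and a point at which $\Phi_\delta$ fails to be differentiable for every admissible $\delta$.
\end{proposition}

By Lemma~\ref{lem:basic}, $\Phi_\delta$ is $O(1/\delta)$-smooth. More smoothness of $f$ and $g$ does not improve this. For example, $f=y$, $g=\frac12(y-x)^2$ and the constraint $y\ge0$ give $\Phi_\delta'(x)=\min\{1,[x]_+/\delta\}$. So the argument of \cite{cmz} does not extend to inequality constraints.

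\section{The Algorithms}

\subsection{A single-loop method}

Algorithm~\ref{alg:single} is gradient descent ascent on the Lagrangian of \eqref{eq:penalty}. It has no slack variables or augmentation terms, and it never projects onto $\Yc(x)$. It does not need to know $P$.

\begin{algorithm}[h]
\caption{Single-loop Lagrangian method}\label{alg:single}
\begin{algorithmic}
\State Input: $\delta,\alpha,\beta,T$ and arbitrary $x_0,y_0$. Set $z_0=y_0$ and $u_0=v_0=0$.
\For{$k=0,\dots,2T-1$}
\State $G_k=\nabla_xg_\delta(x_k,y_k)-\nabla_xg(x_k,z_k)+B^\top(u_k-v_k)$
\State $x_{k+1}=x_k$ if $k<T$, and $x_{k+1}=x_k-\alpha G_k$ otherwise
\State $y_{k+1}=y_k-\frac1L\big(\nabla_yg_\delta(x_k,y_k)+A^\top u_k\big)$,\quad $u_{k+1}=[u_k+\beta h(x_k,y_k)]_+$
\State $z_{k+1}=z_k-\frac1L\big(\nabla_yg(x_k,z_k)+A^\top v_k\big)$,\quad $v_{k+1}=[v_k+\beta h(x_k,z_k)]_+$
\EndFor
\State Output $\hat x=x_k$, where $k\in[T,2T)$ has the shortest step in $(x,y,z,u,v)$.
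\end{algorithmic}
\end{algorithm}

\subsection{A lazy model method}

The large curvature of $\Phi_\delta$ is created by the constraints, which are known. Our second method keeps them exactly and approximates only $f$ and $g$.

Apply the substitution of Section~\ref{sec:reform} and a rotation of $y$, and let $f,g,L$ refer to the new coordinates. We may then write $y=(s,w)$, where $s$ lies in a fixed polyhedron $\Sc\subseteq\R^m$, $m=\rank A$, and $w$ is free. Subscripts $x,y,s,w$ select blocks of vectors and matrices. Define
\[
R(x,z,p)=\nabla f(x,z+\delta p)+\frac{\nabla g(x,z+\delta p)-\nabla g(x,z)}\delta,\qquad p^*(x)=\frac{y_\delta^*(x)-y^*(x)}\delta .
\]
By Lemma~\ref{lem:basic} and optimality in $w$,
\begin{equation}\label{eq:R}
R_x(x,y^*(x),p^*(x))=\nabla\Phi_\delta(x),\qquad R_w(x,y^*(x),p^*(x))=0 .
\end{equation}

The method stores an \emph{anchor} $(\bar x,\bar z,\bar p)$, with $\bar z\approx y^*(\bar x)$ and $\bar p\approx p^*(\bar x)$. It also stores matrices $Z=\binom IW\in\R^{d_y\times m}$, $H$ and $J$ such that
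\[
\Hc_{wy}Z\approx0,\qquad H\approx Z^\top\Hc_{yy}Z,\qquad J\approx Z^\top\Hc_{yx},
\]
where $\Hc=\nabla^2g(x^\circ,z^\circ)$ is the Hessian at an earlier anchor. With $\bar y_t=\bar z+t\bar p$, the model is
\begin{align}
\hat s_t(x)&=\argmin_{s\in\Sc}\Big\{\ip{Z^\top\nabla_yg_t(\bar x,\bar y_t)+J(x-\bar x)}{s}+\tfrac12\|s-(\bar y_t)_s\|_H^2\Big\},\quad t\in\{0,\delta\},\label{eq:qp}\\
\pi(x)&=\frac{\hat s_\delta(x)-\hat s_0(x)}\delta-\bar p_s,\qquad\hat p(x)=\bar p+Z\pi(x),\qquad\hat G(x)=R_x(\bar x,\bar z,\bar p)+J^\top\pi(x).\nonumber
\end{align}
Once the gradients at the anchor are stored, evaluating $\hat G$ needs no oracle call. The product $\Hc_{\cdot y}Z$ is always computed by finite differences, using $m+1$ calls.

\begin{algorithm}[h]
\caption{Lazy model method}\label{alg:lazy}
\begin{algorithmic}
\State Input: constants $c_0,k_0$. Set $\eta=\epsilon\sqrt m$, $r=c_0\epsilon/\sqrt m$, $\alpha=c_0\epsilon^2$.
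\State Initialize $x=x_0$, the anchor and the matrices as in Appendix~\ref{app:lazy}.
\While{$\|\hat G(x)\|>3\epsilon/4$}
\State $x\gets x-\alpha\hat G(x)/\|\hat G(x)\|$
\If{$\|x-\bar x\|>r$}
\State $z\gets$ result of $k_0$ projected gradient steps of size $1/L$ on $g(x,\cdot)$, started at $\bar z$
\State $p\gets\hat p(x)$; repeat $k_0$ times: $p_w\gets p_w-R_w(x,z,p)/L$
\State $(\bar x,\bar z,\bar p)\gets(x,z,p)$
\If{$\|x-x^\circ\|>\eta$}
\State $(x^\circ,z^\circ)\gets(x,z)$; repeat $k_0$ times: $W\gets W-\Hc_{wy}Z/L$
\State $H\gets Z^\top\Hc_{yy}Z$ (symmetrized),\quad $J\gets Z^\top\Hc_{yx}$
\EndIf
\EndIf
\EndWhile
\State Output $x$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence results}

\begin{theorem}\label{thm:single}
Let Assumptions~\ref{as:1}--\ref{as:3} and~\ref{as:range} hold. There are $\alpha,\beta,C>0$, depending only on the constants in these assumptions and on $\|A\|,\|P\|,\sigma_A,D_0$, such that Algorithm~\ref{alg:single} satisfies
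\[
\|\nabla\Phi_\delta(\hat x)\|^2\le C\Big(\frac{1+\Delta}{\delta T}+\frac1{\delta^2T^2}\Big).
\]
Its complexity is therefore $O((1+\Delta)\delta^{-1}\epsilon^{-2})$, which is $O(\epsilon^{-3})$ for $\delta=\Theta(\epsilon)$.
\end{theorem}

\textbf{Proof sketch for Theorem~\ref{thm:single}.} The optimal multipliers need not be unique, so our potential function uses duality gaps rather than distances to them. The first $T$ iterations reduce both gaps to $O(1/T)$, with no constraint qualification. An error bound then gives descent while $x$ moves. The full proof is in Appendix~\ref{app:single}.

\begin{theorem}\label{thm:lazy}
Let Assumptions~\ref{as:1}--\ref{as:3} and~\ref{as:range} hold, let $\nabla^2g$ be $l_{g,2}$-Lipschitz, and let $\delta=\Theta(\epsilon)$. There are constants $c,c_0,k_0,C>0$ such that, if $1\le m\le c\epsilon^{-2}$, Algorithm~\ref{alg:lazy} outputs an $\epsilon$-stationary point after at most
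\[
C(1+\Delta)\sqrt m\,\epsilon^{-2}
\]
oracle calls. The constants depend only on $\mu_g,l_{f,0},l_{f,1},l_{g,1},l_{g,2},\|P\|,D_0$ and the bounds on $\delta/\epsilon$.
\end{theorem}

\textbf{Proof sketch for Theorem~\ref{thm:lazy}.} Within distance $2r$ of the anchor, the error of $\hat G$ is $O(\eta r/\delta)$, however the active set changes. The algorithm is thus an inexact normalized gradient descent, and its path has length $O(1/\epsilon)$. A unit of length costs $O(1/r+m/\eta)$ calls. The full proof is in Appendix~\ref{app:lazy}.

For $m>c\epsilon^{-2}$, Theorem~\ref{thm:single} already gives $O(\sqrt m\,\epsilon^{-2})$. For fixed $m$, no deterministic method improves on $\epsilon^{-2}$ under these assumptions. Indeed, \cite{cdhs1} constructs functions of $x$ with $O(1)$ initial gap, gradient norm and smoothness that require $\Omega(\epsilon^{-2})$ calls, and any of them can serve as $f$.

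Theorem~\ref{thm:lazy} counts oracle calls. Algorithm~\ref{alg:lazy} also takes up to $O(\epsilon^{-3})$ oracle-free steps, each solving two strongly convex quadratic programs in $m$ variables.

\section{Lower bounds}

We use instances of the form
\begin{equation}\label{eq:hard}
g(x,y)=\tfrac12\|y\|^2-\ip{y}{Ux-\theta},\qquad\Yc(x)=\{y:y\ge0\},\qquad x_0=0,\quad y_0=0.
\end{equation}
Here $A=-I$ and $B=0$. So $A$ has full row rank, LICQ holds everywhere, and $\sigma_A=\mu_g=1$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $\epsilon,\delta\in(0,c]$ and
\[
Q=\frac{c}{\epsilon^2\max\{\delta,\epsilon\}}.
\]
There is a family of instances \eqref{eq:hard}, differing only in $U$, in which $\|U\|\le1$, $D_0\le1$, $\Delta\le C$, and $f$ is $C^\infty$ with derivatives of orders $1,2,3$ bounded by $C$, such that:
\begin{enumerate}[label=(\alph*)]
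\item Every randomized algorithm making at most $Q$ oracle calls fails, on some instance, to output an $\epsilon$-stationary point with probability at least $8/9$.
\item If only deterministic algorithms are considered, the family can be chosen with $d_x,d_y,d_h=O(Q^2)$.
\item Statements (a) and (b) also hold for a family with no constraints, in which $\frac12\|[-y]_+\|^2$ is added to $g$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:single}, this shows that the dimension-free complexity is $\Theta(\delta^{-1}\epsilon^{-2})$ for all small $\delta=\Omega(\epsilon)$. In particular it is $\Theta(\epsilon^{-3})$ in the setting of \cite{sflcb}. A warm start does not help, since the LL solutions and multipliers at $x_0$ do not depend on $U$. Part (c) shows that Theorem~\ref{thm:lazy} fails without a Lipschitz Hessian.

\textbf{Proof sketch for Theorem~\ref{thm:lower}.} We have $y^*(x)=[Ux-\theta]_+$, so a linear function of $y$ gives a sum of kinks in $x$. We use these to build a chain in which each site pushes the next with force $\Theta(\epsilon)$. Since $f$ must be $O(1)$-Lipschitz, only $O(\epsilon^{-2})$ sites can carry weight at once. We therefore cut the chain into $\Theta(1/\epsilon)$ segments and let $f$ switch on one at a time. Toward the end of each segment the length scale grows geometrically to $1$, where a smooth switch can detect it. Every stationary point must then align with the hidden direction of the last site. A product with $U$ or $U^\top$ advances only one step along the chain, and a small Gaussian perturbation of $U$ prevents random queries from doing better. The full proof is in Appendix~\ref{app:lower}.

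\section{Conclusions and future directions}

For $\delta=\Theta(\epsilon)$, the optimal dimension-free rate in linearly constrained BLO is $\epsilon^{-3}$. With a Lipschitz LL Hessian and constraints of fixed rank, $\epsilon^{-2}$ is attainable. Two questions remain open. The first is the exact dependence on the rank: in a deterministic bound $O(m^\gamma\epsilon^{-2})$, our theorems place the best $\gamma$ in $[1/6,1/2]$. The second is the regime $\delta\ll\epsilon$, where our bounds are $\Omega(\epsilon^{-3})$ and $O(\delta^{-1}\epsilon^{-2})$.

\newpage
\appendix
\section*{Appendix}

Appendix~\ref{app:useful} collects two stability lemmas, and Appendix~\ref{app:reform} proves the results of Section~\ref{sec:reform}. Appendices~\ref{app:single}, \ref{app:lazy} and~\ref{app:lower} prove the three theorems. Notation introduced in an appendix is local to it, and $C$ may change from line to line.

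\section{Useful Lemmas}\label{app:useful}

In this section, $F$ is $\mu$-strongly convex and $L$-smooth. The first lemma is standard.

\begin{lemma}\label{lem:pert}
Let $y$ minimize $F$ over a closed convex set $Y$, and let $y'$ minimize $F+\ip e\cdot$ over $Y$. Then $\|y-y'\|\le\|e\|/\mu$. The projected gradient step of size $1/L$ is a contraction with factor $1-\mu/L$.
\end{lemma}

The second is a form of the error bound in \cite{zl}.

\begin{lemma}\label{lem:rhs}
Let $y(b)$ minimize $F$ over $\{y:Ay\le b\}$. If the sets for $b$ and $b'$ are nonempty, then $\|y(b)-y(b')\|\le(1+L/\mu)\sigma_A\|b-b'\|$.
\end{lemma}

\begin{proof}
Let $b_\tau=(1-\tau)b+\tau b'$. For a set $I$ of independent rows, possibly empty, let $y_I(\tau)$ minimize $F$ over $A_I^\dagger(b_\tau)_I+\ker A_I$. By Lemma~\ref{lem:pert} on $\ker A_I$, the map $y_I$ has Lipschitz constant $(1+L/\mu)\sigma_A\|b-b'\|$. Its multiplier is unique and continuous in $\tau$. So the set $T_I\subseteq[0,1]$ on which $Ay_I(\tau)\le b_\tau$ and the multiplier is nonnegative is closed, and $y(b_\tau)=y_I(\tau)$ on it. By the KKT conditions and Carath\'eodory's theorem, the finitely many sets $T_I$ cover $[0,1]$.

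Start at $\tau=0$. While $\tau<1$, some $T_I$ contains a sequence strictly decreasing to $\tau$, and hence contains $\tau$. Move to $\max T_I$. No $I$ is used twice, so we reach $1$ in finitely many moves. Summing the Lipschitz bounds proves the lemma.
\end{proof}

\section{Reformulation}\label{app:reform}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
We have $\psi_t(x)=\min\{g_t(x,y-Px):Ay\le b\}$. The minimizer is Lipschitz in $x$ by Lemma~\ref{lem:pert}, and Danskin's theorem gives the gradient. Lemma~\ref{lem:pert}, with $F=g(x,\cdot)$ and $e=\delta\nabla_yf(x,y_\delta^*)$, bounds $\|y_\delta^*-y^*\|$. Finally, $f(x,y_\delta^*)\le\Phi_\delta(x)\le f(x,y^*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Choose $(\bar x,\bar y)$ in a minimal face of the polyhedron $\{h\le0\}$, and let $I$ be its active set. The rows of $(B\ A)$ indexed by $I$ span its row space. Since Assumption~\ref{as:range} fails, there is $u'$ with $A^\top u'=0$ and $B^\top u'\ne0$, and we may take $u'$ supported on $I$. Put
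\[
q=A^\top\one_I,\qquad g=\tfrac12\|y-\bar y-q\|^2,\qquad f=-\sin\ip q{y-\bar y}.
\]
Then $\nabla_yg_t(\bar y)=-(1+t)q$, so $y_t^*(\bar x)=\bar y$. The function $\psi_t$ is finite and convex. A vector $\xi$ lies in $\partial\psi_t(\bar x)$ exactly when $(\bar x,\bar y)$ minimizes $g_t(y)-\ip\xi x$ over $\{h\le0\}$. The KKT conditions therefore give $\partial\psi_t(\bar x)=(1+t)\mathcal K$, where
\[
\mathcal K=\{B^\top u:u\ge0,\ \operatorname{supp}u\subseteq I,\ A^\top u=q\}.
\]
Hence the directional derivative of $\Phi_\delta$ at $\bar x$ is the support function of $\mathcal K$. It is not linear, because $\mathcal K$ contains the distinct points $B^\top(\one_I\pm\tau u')$ for small $\tau>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}

\subsection*{Notations}
Fix $t\in\{0,\delta\}$, and write $(y_k,u_k)$ for the primal and dual iterates that belong to $g_t$. For $u\ge0$, let $\hat y(x,u)$ be the unconstrained minimizer of $g_t(x,\cdot)+\ip u{h(x,\cdot)}$, and let $d(x,u)$ be the minimum. Put
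\[
\Gamma=\psi_t-d\ge0,\qquad e_k=\|y_k-\hat y(x_k,u_k)\|,\qquad r_k=\frac{u_{k+1}-u_k}\beta,\qquad\rho_k^2=e_k^2+\|r_k\|^2 .
\]
The map $\hat y$ is Lipschitz by Lemma~\ref{lem:pert}. Since $A^\top u=-\nabla_yg_t(x,\hat y)$ and $B=AP$,
\begin{equation}\label{eq:dual}
\nabla_ud=h(x,\hat y),\qquad\nabla_xd=\nabla_xg_t(x,\hat y)+B^\top u=F_t(x,\hat y).
\end{equation}
Both gradients are Lipschitz. With $h_k=h(x_k,y_k)$, the multiplier update is equivalent to
\begin{equation}\label{eq:comp}
u_{k+1}\ge0,\qquad h_k-r_k\le0,\qquad\ip{u_{k+1}}{h_k-r_k}=0 .
\end{equation}

\begin{lemma}\label{lem:eb}
For $\beta\le1$, the points $y_k$, $\hat y(x_k,u_k)$, $\hat y(x_k,u_{k+1})$ and $y_t^*(x_k)$ are within $C\rho_k$ of one another, with $C$ independent of $\beta$.
\end{lemma}

\begin{proof}
For the first three points this follows from the Lipschitz property of $\hat y$. Let $y^+=\hat y(x_k,u_{k+1})$ and $r'=r_k+A(y^+-y_k)$, so that $h(x_k,y^+)-r'=h_k-r_k$. By \eqref{eq:comp}, $(y^+,u_{k+1})$ is a KKT pair for minimizing $g_t(x_k,\cdot)$ subject to $h(x_k,\cdot)\le r'$. Lemma~\ref{lem:rhs} gives $\|y^+-y_t^*(x_k)\|\le C\|r'\|\le C\rho_k$.
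\end{proof}

\subsection{Potential function}

\begin{lemma}\label{lem:descent}
There are constants $\beta,\kappa>0$ such that $E_k=\Gamma(x_k,u_k)+\kappa e_k^2$ satisfies
\[
E_{k+1}\le E_k-\tfrac\beta8\rho_k^2+C\|x_{k+1}-x_k\|^2\qquad\text{and}\qquad E_T\le C/T .
\]
\end{lemma}

\begin{proof}
Let $s_k=\|x_{k+1}-x_k\|$. The constants $C_1,C_2,C_3$ below do not depend on $\beta$. By \eqref{eq:comp}, $\ip{h_k}{r_k}\ge\|r_k\|^2$. Also $\|\nabla_ud(x_k,u_k)-h_k\|\le\|A\|e_k$. For small $\beta$, smoothness of $d$ in $u$ therefore gives
\[
\Gamma(x_k,u_{k+1})\le\Gamma(x_k,u_k)-\tfrac\beta2\|r_k\|^2+C_1\beta e_k^2 .
\]
By \eqref{eq:dual} and Lemmas~\ref{lem:basic} and~\ref{lem:eb}, $\|\nabla_x\Gamma(x_k,u_{k+1})\|\le C_2\rho_k$, and so
\[
\Gamma(x_{k+1},u_{k+1})\le\Gamma(x_k,u_{k+1})+C_2\rho_ks_k+C_2s_k^2 .
\]
The gradient step contracts toward $\hat y(x_k,u_k)$, so Young's inequality gives
\[
e_{k+1}^2\le(1-\mu/L)e_k^2+C_3(\beta^2\|r_k\|^2+s_k^2).
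\]
Take $\kappa=(C_1+1)\beta L/\mu$, with $\beta$ so small that $\kappa C_3\beta^2\le\beta/4$. Then
\[
E_{k+1}\le E_k-\tfrac\beta4\rho_k^2+C_2\rho_ks_k+Cs_k^2,
\]
which implies the first claim.

For $k<T$ we have $x_{k+1}=x_k=x_0$. By Carath\'eodory's theorem, some optimal multiplier $u^*$ at $x_0$ satisfies $\|u^*\|\le\sigma_A\|\nabla_yg_t(x_0,y_t^*(x_0))\|\le C$. Strong convexity and $u_0=0$ give $E_0\le C$. Hence $\sum_{k<T}\rho_k^2\le C$. Let $y^+=\hat y(x_0,u_{k+1})$. Concavity of $d$ in $u$ gives
\[
\Gamma(x_0,u_{k+1})\le\ip{h_k}{u^*-u_{k+1}}+\ip{y^+-y_k}{A^\top(u^*-u_{k+1})}.
\]
By \eqref{eq:comp}, the first term is at most
\[
\ip{r_k}{u^*-u_{k+1}}\le\frac{\|u_k-u^*\|^2-\|u_{k+1}-u^*\|^2}{2\beta}.
\]
The second is at most $C\rho_k^2$ by Lemma~\ref{lem:eb}, since $A^\top(u^*-u_{k+1})=\nabla_yg_t(x_0,y^+)-\nabla_yg_t(x_0,y_t^*)$. Summing gives $\sum_{k=1}^TE_k\le C$. As $E_k$ is nonincreasing for $k\le T$, we get $E_T\le C/T$.
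\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\bar E_k$ and $\bar\rho_k^2$ be the sums of $E_k$ and $\rho_k^2$ over $t\in\{0,\delta\}$. Let $\phi=\psi_\delta-\psi_0$ and $V_k=\phi(x_k)+\bar E_k$. The function $\phi$ is $C$-smooth, and $\|G_k-\nabla\phi(x_k)\|\le C\bar\rho_k$ by \eqref{eq:dual} and Lemma~\ref{lem:eb}. For $k\ge T$ and a small constant $\alpha$,
\[
V_{k+1}-V_k\le-\alpha\|G_k\|^2+C\alpha\bar\rho_k\|G_k\|+C\alpha^2\|G_k\|^2-\tfrac\beta8\bar\rho_k^2\le-\tfrac\alpha4\|G_k\|^2-\tfrac\beta{16}\bar\rho_k^2 .
\]
Lemmas~\ref{lem:basic} and~\ref{lem:descent} give $V_T-V_{2T}\le\delta(\Delta+C)+C/T$.

Since $\frac\mu Le_k\le\|y_{k+1}-y_k\|\le e_k$, the squared length of step $k$ is within constant factors of $\|G_k\|^2+\bar\rho_k^2$. At the shortest step,
\[
\|\nabla\phi(\hat x)\|^2\le C(\|G_k\|^2+\bar\rho_k^2)\le\frac CT\Big(\delta(1+\Delta)+\frac1T\Big).
\]
Dividing by $\delta^2$ finishes the proof.
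\end{proof}

\section{Proof of Theorem~\ref{thm:lazy}}\label{app:lazy}

\subsection*{Notations}
The constants in $O(\cdot)$ do not depend on $m$ or $\epsilon$. In Lemmas~\ref{lem:model} and~\ref{lem:inv} they also do not depend on $c_0\le1$ or $k_0$. Since $\eta\le\sqrt c$, we may assume that $\eta$ is small. Put $\omega=\eta r/\delta=O(c_0\epsilon)$. Then
\[
\alpha\le r\le\eta,\qquad\delta=O(\eta),\qquad r=O(\omega),\qquad r/\delta=O(1).
\]
The algorithm will maintain the invariants
\begin{gather}
\|\bar z-y^*(\bar x)\|\le r,\qquad\|\bar p-p^*(\bar x)\|\le r/\delta,\qquad\|R_w(\bar x,\bar z,\bar p)\|\le\omega,\label{eq:I1}\\
\|\bar x-x^\circ\|\le\eta,\qquad\|z^\circ-y^*(x^\circ)\|\le r,\label{eq:I2}\\
\|\Hc_{wy}Z\|\le\eta,\qquad\|H-Z^\top\Hc_{yy}Z\|\le\eta,\qquad\|J-Z^\top\Hc_{yx}\|\le\eta.\label{eq:I3}
\end{gather}
Since $W=\Hc_{ww}^{-1}(\Hc_{wy}Z-\Hc_{ws})$, they imply $\|Z\|,\|J\|=O(1)$. Since $\|Zs\|\ge\|s\|$, they also imply $H\succeq\mu I$.

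By Lemma~\ref{lem:basic}, $p^*$ is bounded and $O(1/\delta)$-Lipschitz. The identity
\[
R(x,z,p)=\nabla f(x,z+\delta p)+\int_0^1\nabla^2g(x,z+\tau\delta p)\binom0p\,d\tau
\]
shows that $R$ is $O(1)$-Lipschitz in all its arguments as long as $p$ is bounded.

\begin{lemma}\label{lem:model}
If \eqref{eq:I1}--\eqref{eq:I3} hold and $\|x-\bar x\|\le2r$, then
\[
\|\hat p(x)-p^*(x)\|=O(\omega),\qquad\|\hat G(x)-\nabla\Phi_\delta(x)\|=O(\omega).
\]
\end{lemma}

\begin{proof}
All points below lie within $O(\eta)$ of $(x^\circ,z^\circ)$, and there $\nabla^2g=\Hc+O(\eta)$. We omit the argument $x$ and write $y_t^*=(s_t^*,w_t^*)$.

\emph{The constrained block.} We have $\|y_t^*-\bar y_t\|=O(r)$. The term $tf$ changes the gradient by only $O(\delta r)$ over this distance, so
\[
\nabla_yg_t(x,y_t^*)=\nabla_yg_t(\bar x,\bar y_t)+\Hc_{yx}(x-\bar x)+\Hc_{yy}(y_t^*-\bar y_t)+O(\eta r).
\]
Write $y_t^*-\bar y_t=Z(s_t^*-(\bar y_t)_s)+(0,e')$, where $\|e'\|=O(r)$, and multiply by $Z^\top$. Since $\nabla_wg_t(x,y_t^*)=0$, \eqref{eq:I3} gives
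\[
\nabla_sg_t(x,y_t^*)=Z^\top\nabla_yg_t(\bar x,\bar y_t)+J(x-\bar x)+H(s_t^*-(\bar y_t)_s)+O(\eta r).
\]
The negative of the left side is normal to $\Sc$ at $s_t^*$. Thus $s_t^*$ solves \eqref{eq:qp} with its linear term perturbed by $O(\eta r)$. Lemma~\ref{lem:pert} gives $\|\hat s_t-s_t^*\|=O(\eta r)$, and hence
\begin{equation}\label{eq:pi}
\pi=p_s^*-\bar p_s+O(\omega).
\end{equation}

\emph{The other blocks.} We have $\|p^*-\bar p\|=O(r/\delta)$. Therefore
\[
R(x,y^*,p^*)=R(\bar x,\bar z,p^*)+O(r)=R(\bar x,\bar z,\bar p)+\Hc_{\cdot y}(p^*-\bar p)+O(\omega).
\]
Write $p^*-\bar p=Z(p_s^*-\bar p_s)+(0,e)$. By \eqref{eq:R}, \eqref{eq:I1} and \eqref{eq:I3}, the $w$-block of this equation reads $\Hc_{ww}e=O(\omega)$. So $e=O(\omega)$. The $x$-block then reads
\[
\nabla\Phi_\delta(x)=R_x(\bar x,\bar z,\bar p)+J^\top(p_s^*-\bar p_s)+O(\omega).
\]
Both claims now follow from \eqref{eq:pi}.
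\end{proof}

\begin{lemma}\label{lem:inv}
For a large enough constant $k_0$, every iteration preserves \eqref{eq:I1}--\eqref{eq:I3}.
\end{lemma}

\begin{proof}
At an anchor update we have $\|x-\bar x\|\le2r$. So $\|\bar z-y^*(x)\|=O(r)$, and $k_0$ contraction steps give $\|z-y^*(x)\|\le r$. By Lemma~\ref{lem:model} and \eqref{eq:R}, $\|R_w(x,z,\hat p(x))\|=O(\omega)$.

The vector $R_w(x,z,p)$ is the gradient in $p_w$ of
\[
\delta^{-2}g_\delta(x,z+\delta p)-\delta^{-1}\ip{\nabla_yg(x,z)}p,
\]
which is $\mu$-strongly convex and $L$-smooth. So $k_0$ gradient steps reduce $\|R_w\|$ to at most $\omega$, and they move $p$ by $O(\omega)$ in total. Then $\|p-p^*(x)\|=O(\eta r/\delta)\le r/\delta$, because $\eta$ is small. This proves \eqref{eq:I1}. The rule for updating $x^\circ$ gives \eqref{eq:I2}.

At a matrix update, $\Hc$ changes by $O(\eta)$, so initially $\|\Hc_{wy}Z\|=O(\eta)$. An exact step on $W$ multiplies this residual by $I-\Hc_{ww}/L$. Since $\nabla^2g$ is Lipschitz, finite differences with a small enough increment compute $\Hc_{\cdot y}Z$ to any prescribed accuracy. With accuracy $\mu\eta/(2L)$, the residual after $k_0$ steps is at most $(1-\mu/L)^{k_0}O(\eta)+\eta/2\le\eta$. One more product, with accuracy $\eta/\|Z\|$, gives $H$ and $J$ satisfying \eqref{eq:I3}.
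\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
To initialize, run projected gradient descent to get $z\approx y^*(x_0)$ and $y\approx y_\delta^*(x_0)$, with errors at most a small multiple of $\delta r$. Use the anchor $(x_0,z,(y-z)/\delta)$, and set $(x^\circ,z^\circ)=(x_0,z)$. Take $O(\log(1/\eta))$ steps on $W$ from $W=0$, then form $H$ and $J$. This establishes the invariants with $O(m\log(2/\epsilon))=O(\sqrt m\,\epsilon^{-2})$ calls.

Let $L_\delta=O(1/\delta)$ be the smoothness constant of $\Phi_\delta$. Choose $c_0$ so that $L_\delta\alpha\le\epsilon/2$ and the gradient error in Lemma~\ref{lem:model} is at most $\epsilon/4$. The output is then $\epsilon$-stationary. Every step decreases $\Phi_\delta$ by at least $\alpha\epsilon/2-L_\delta\alpha^2/2\ge\alpha\epsilon/4$. So the algorithm stops, and its path has length $\ell=O((1+\Delta)/\epsilon)$.

There are at most $\ell/r$ anchor updates, each costing $O(1)$ calls, and at most $\ell/\eta$ matrix updates, each costing $O(m)$ calls. Both totals are $O((1+\Delta)\sqrt m\,\epsilon^{-2})$.
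\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{The instance}

We use absolute constants $K_1,K,\zeta,K_2,\Lambda,c$, chosen in this order. The integer $N$ is chosen last, and no constant depends on it. Put
\[
a=200\epsilon,\qquad\lambda=K_2\,a\max\{\delta,a\},\qquad S=\lfloor1/a\rfloor,\qquad T=\lfloor1/\lambda\rfloor,\qquad n=ST .
\]
For small $c$ we have $Q<n=O(Q)$.

\textbf{Sites.} The sites are $i=0,\dots,n$. Site $jT$ is called \emph{hub} $j$. The other sites are \emph{ordinary}, and those between hubs $j-1$ and $j$ form \emph{segment} $j$. Define
\[
\lambda_{jT}=1,\qquad\lambda_{jT-k}=\max\{\lambda,2^{-k}\}\quad(1\le k<T),\qquad\kappa_i=\frac a{100(a+\lambda_i)} .
\]
Then
\begin{equation}\label{eq:scales}
\lambda_{i+1}\le2\lambda_i,\quad\sum_{i\in\text{segment}}\lambda_i\le2,\quad Ta^2\le1,\quad\frac a{200}\le\kappa_i\le\frac1{100},\quad\kappa_i\lambda_i\le\frac a{100}.
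\end{equation}
The upper variable is $x=(x^0,\dots,x^n)$, with $x^i\in\R^N$. Each site has a unit vector $w_i\in\R^N$. We fix $w_0=\one/\sqrt N$, and the others are hidden. Write $\xi_i=\ip{w_i}{x^i}$ and $x^i_\perp=x^i-\xi_iw_i$.

\textbf{Groups.} The lower variable consists of groups of $N$ coordinates. Site $i$ owns the following three groups, except that site $n$ has no link.
\begin{center}
\begin{tabular}{lccc}
\toprule
group $k$&input $\ell_k$&$(l_k,r_k)$&strength $\sigma_k$\\
\midrule
$(i,+)$&$\xi_i$&$(1,13)$&$6$, or $6K$ at a hub\\
$(i,-)$&$\xi_i$&$(2,1)$&$-3$, or $-3K$ at a hub\\
$(i,\text{link})$&$\xi_i-\xi_{i+1}$&$(7,7)$&$1$\\
\bottomrule
\end{tabular}
\end{center}
Group $k$ has a hidden vector $v_k\in[-1/l_k,1/r_k]^N$. Let $\pi_+$ and $\pi_-$ be the fractions of its entries equal to $1/r_k$ and $-1/l_k$. We call $v_k$ \emph{admissible} if
\[
\Big|\pi_+-\frac{r_k}{l_k+r_k}\Big|+\Big|\pi_--\frac{l_k}{l_k+r_k}\Big|\le\zeta .
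\]
Define the matrix $U_0$ and the vector $\theta$ by
\[
(U_0x-\theta)^k=\sqrt{\kappa_i/N}\,(\ell_kv_k-\lambda_i\one)\qquad\text{for each group $k$ of site $i$}.
\]
Give each coordinate of that group the weight $a\sigma_k(l_k+r_k)/\sqrt{\kappa_iN}$. The vector $c_0\in\R^{d_y}$ carries the weights of the groups $(i,\pm)$ of all hubs. For $1\le j\le S$, the vector $c_j$ carries the weights of the groups $(i,\pm)$ in segment $j$ and of the links with $(j-1)T\le i<jT$. All other entries of these vectors are zero.

\textbf{The upper objective.} Fix smooth functions of one variable as follows.
\begin{itemize}[noitemsep]
\item $\varphi_0,\varphi_1,\vartheta$ take values in $[0,1]$.
\item $\varphi_0=0$ on $[0,4]$, and $\varphi_0=1$ on $[5,\infty)$.
\item $\varphi_1=0$ on $[12,15]$, and $\varphi_1=1$ outside $(11,16)$.
\item $\vartheta=1$ on $(-\infty,\frac14]$, and $\vartheta=0$ on $[\frac12,\infty)$.
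\item $\chi(t)=t$ on $[-1,1]$, $0\le\chi'\le1$, and $\chi'=0$ outside $[-2,2]$.
\item $\varrho=0$ on $[0,3]$, $0\le\varrho'\le1$, and $\varrho'=1$ on $[4,\infty)$.
\end{itemize}
The \emph{gate} of segment $j$ is
\[
\Gamma_j=\vartheta(\Sigma_j),\qquad\Sigma_j(x)=\sum_{i=0}^{j-1}\varphi_1(\|x^{iT}\|)+\varphi_0(\|x^{jT}\|).
\]
The gates have disjoint supports. Indeed, $\|x^{jT}\|<5$ on the support of $\Gamma_j$, whereas $\|x^{jT}\|>11$ on the support of every later gate. With $M=1000\Lambda/a$, let
\begin{align*}
f(x,y)={}&\ip{c_0}y+\sum_{j=1}^S\Gamma_j(x)\chi(\ip{c_j}y)-a\xi_0+\Big(1+\sum_{i\text{ ordinary}}\kappa_i\|x^i\|^2\Big)^{1/2}\\
&+K_1a\sum_{i\text{ hub}}\varrho(\|x^i\|)+\Lambda\big(M^2+\|x\|^2\big)^{1/2}.
\end{align*}
Neither $f$ nor $\theta$ depends on a hidden vector.

\begin{lemma}\label{lem:reg}
We have $\|U_0\|\le\frac14$ and $\|\theta\|\le1$. The derivatives of $f$ of orders $1,2,3$ are bounded by an absolute constant.
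\end{lemma}

\begin{proof}
By \eqref{eq:scales},
\begin{gather*}
\|U_0x\|^2\le\frac1{100}\sum_k\ell_k^2\le\frac6{100}\sum_i\xi_i^2,\qquad\|\theta\|^2\le3\sum_i\kappa_i\lambda_i^2\le\frac{3a(3S+1)}{100}\le1,\\
\|c_j\|^2\le C\sum_{(j-1)T\le i<jT}a(a+\lambda_i)\le C,\qquad\|c_0\|^2\le CK^2(S+1)a\le C .
\end{gather*}
The function $\Sigma_j$ is a sum of nonnegative functions of separate blocks, each with bounded derivatives. So its derivatives of orders $2$ and $3$ are bounded, and nonnegativity gives $\|\nabla\Sigma_j\|^2\le C\Sigma_j$. Since $\Sigma_j\le\frac12$ on the support of $\Gamma_j$, the gates have bounded derivatives. Locally at most one gate is nonzero.

The sum over hubs is also block separable, and its gradient has norm at most $K_1a\sqrt{S+1}$. The two square roots have bounded derivatives.
\end{proof}

Let $\Lambda_0$ be an absolute bound on the gradient of $f$ without its last term, and set $\Lambda=4\Lambda_0+2$. Since $y^*(0)=0$ for every $U$, we have $D_0=\|\theta\|\le1$.

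\subsection{Stationary points}

In this subsection all $v_k$ are admissible. For any $U$, the optimality conditions and Lemma~\ref{lem:basic} give
\begin{equation}\label{eq:grad}
y_t^*=[Ux-\theta-t\nabla_yf(x,y_t^*)]_+,\qquad\nabla\Phi_\delta(x)=\nabla_xf(x,y_\delta^*)+U^\top\frac{y^*-y_\delta^*}\delta .
\end{equation}

We evaluate this for $U=U_0$. Put $z_j=\ip{c_j}{y_\delta^*}$ and $\gamma_j=\Gamma_j(x)\chi'(z_j)\in[0,1]$, so that $\nabla_yf(x,y_\delta^*)=c_0+\sum_j\gamma_jc_j$. Consider a group $k$ of site $i$. Let $\gamma=1$ if it belongs to $c_0$, and $\gamma=\gamma_j$ if it belongs to $c_j$ with $j\ge1$. At a coordinate where $v_k$ has value $v$,
\begin{equation}\label{eq:coord}
y^*=\sqrt{\kappa_i/N}\,[\ell_kv-\lambda_i]_+,\qquad y_\delta^*=\sqrt{\kappa_i/N}\,[\ell_kv-\lambda_i-\varsigma_k]_+,
\end{equation}
where $\varsigma_k=\delta\gamma a\sigma_k(l_k+r_k)/\kappa_i$. For large $K_2$ and small $c$,
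\[
|\varsigma_k|\le8400K\delta(a+\lambda_i)\le\lambda_i/200 .
\]
The two brackets in \eqref{eq:coord} differ by $\varsigma_k\omega_k(v)$, where $\omega_k(v)=\int_0^11\{\ell_kv-\lambda_i>\tau\varsigma_k\}\,d\tau$. So the group contributes $a\gamma\sigma_kb_k\nabla\ell_k$ to $\nabla\Phi_\delta$, where
\[
b_k=\frac{l_k+r_k}N\sum_{p=1}^Nv_{k,p}\,\omega_k(v_{k,p})=\omega_k(1/r_k)-\omega_k(-1/l_k)+O(\zeta).
\]
The main term lies in $[-1,1]$, and it has the sign of $\ell_k$ or vanishes. It is $0$ for $-0.99l_k\le\ell_k/\lambda_i\le0.99r_k$. It is $1$ for $\ell_k/\lambda_i>1.01r_k$, and $-1$ for $\ell_k/\lambda_i<-1.01l_k$.

Put $P_i=6b_{(i,+)}-3b_{(i,-)}$ and $b_i=b_{(i,\text{link})}$. Up to additive errors $O(\zeta)$, we have $|P_i|\le9$, $|b_i|\le1$, and
\begin{equation}\label{eq:forces}
\begin{aligned}
P_i&\le0&&\text{if }\xi_i\le12\lambda_i,\\
P_i&\le-3&&\text{if }\xi_i\le-2\lambda_i\text{ or }2\lambda_i\le\xi_i\le12\lambda_i,\\
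P_i&=3&&\text{if }\xi_i\ge14\lambda_i,\\
b_i&\le0&&\text{if }\xi_i-\xi_{i+1}\le6\lambda_i,\\
b_i&=1&&\text{if }\xi_i-\xi_{i+1}\ge8\lambda_i .
\end{aligned}
\end{equation}
We choose $\zeta$ so that the errors in $KP_i$, $b_i$ and $b_{i-1}$ add up to at most $0.1$.

Let $\nu=(1+\sum_{i\text{ ordinary}}\kappa_i\|x^i\|^2)^{-1/2}\le1$ and $\nu'=\Lambda(M^2+\|x\|^2)^{-1/2}\le a/1000$. Then
\begin{align}
\nabla_{x^i}\Phi_\delta&=a\gamma_j(P_i+b_i-b_{i-1})w_i+(\nu\kappa_i+\nu')x^i&&\text{for $i$ in segment $j$},\label{eq:ord}\\
\nabla_{x^i}\Phi_\delta&=a(KP_i+\gamma_{j+1}b_i-\gamma_jb_{i-1})w_i+\rho_i\,x^i/\|x^i\|&&\text{for }i=jT.\label{eq:hub}
\end{align}
Here we set $\gamma_0b_{-1}=1$, which accounts for the term $-a\xi_0$, and $\gamma_{S+1}b_n=0$. The radial coefficient is
\[
\rho_i=K_1a\varrho'(\|x^i\|)+\nu'\|x^i\|+\rho_i^{\rm gate}.
\]
The term $\rho_i^{\rm gate}$ comes from differentiating the gates. It vanishes if $\|x^i\|\le4$ or if $x$ lies outside the supports of all gates. On the support of $\Gamma_{j'}$, its size is at most a numerical constant times $|z_{j'}|$. The radial term in \eqref{eq:hub} is zero when $x^i=0$.

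\begin{lemma}\label{lem:chain}
If $U=U_0$ and $\|\nabla\Phi_\delta(x)\|\le2\epsilon=a/100$, then $\xi_n\ge12$ and $\|x^n\|\le15$.
\end{lemma}

\begin{proof}
\emph{Step 1: the gates exert little force.} For ordinary $i$, let $\tilde x^i=x^i$ if $|\xi_i|>14\lambda_i$, and $\tilde x^i=x^i_\perp$ otherwise. In the first case, $P_i+b_i-b_{i-1}$ has the sign of $\xi_i$ by \eqref{eq:forces}. In both cases, \eqref{eq:ord} gives $\nu\kappa_i\|\tilde x^i\|\le\|\nabla_{x^i}\Phi_\delta\|$. Hence
\[
\sum_i\kappa_i^2\|\tilde x^i\|^2\le\Big(\frac a{100\nu}\Big)^2 .
\]
Since $\|x^i\|^2\le\|\tilde x^i\|^2+196\lambda_i^2$, \eqref{eq:scales} yields $\nu^{-2}\le5+a\nu^{-2}/50$. So $\nu^{-1}\le3$. By Cauchy--Schwarz, the sum over any one segment satisfies
\[
\sum|\xi_i|\le28+\frac{3a}{100}\Big(\sum\kappa_i^{-2}\Big)^{1/2}=28+3\Big(\sum(a+\lambda_i)^2\Big)^{1/2}\le36 .
\]

Suppose $x$ lies in the support of $\Gamma_j$. Then the blocks of hubs $j-1$ and $j$ have norm at most $16$. By \eqref{eq:coord}, each coordinate of $y_\delta^*$ is at most $\sqrt{\kappa_i/N}\,|\ell_k|$. Summing over the groups of $c_j$,
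\[
|z_j|\le a\sum_k|\sigma_k|(l_k+r_k)|\ell_k|\le C_1a .
\]
It follows that $|\rho_i^{\rm gate}|\le C_2a$ at every hub. The constants $C_1,C_2$ do not depend on $K_1,K,K_2,\Lambda$. We now set $K_1=C_2+1$ and $K=2K_1+3$, and we require $C_1a\le1$.

\emph{Step 2: every hub is high or low.} Let $i$ be a hub with $\|x^i\|\le15$. Then $|\rho_i|\le2K_1a$. So the term $KP_i$ dominates the $w_i$-component of \eqref{eq:hub} in the second case of \eqref{eq:forces}. Consequently,
\begin{equation}\label{eq:dich}
\|x^i\|\le15\quad\Longrightarrow\quad|\xi_i|\le2\ \text{ or }\ \xi_i\ge12 .
\end{equation}

Suppose a hub has $\|x^i\|\ge4$. Then $\rho_i\ge a$. The part of \eqref{eq:hub} orthogonal to $w_i$ gives $\|x^i_\perp\|\le\|x^i\|/100$, so $|\xi_i|\ge0.99\|x^i\|$. If $|\xi_i|>14$, then $KP_i$ and the radial term both have the sign of $\xi_i$, and the $w_i$-component has size at least $(3K-2.1)a$. This is impossible. Hence $\|x^i\|\le15$, and \eqref{eq:dich} gives $\xi_i\ge12$. We call such a hub \emph{high}.

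Otherwise $\|x^i\|<4$, and \eqref{eq:dich} gives $|\xi_i|\le2$. We call such a hub \emph{low}. At a low hub, the $w_i$-component of the radial term has size at most $a/100$. For $\|x^i\|\le3$ this holds because $0\le\rho_i\le3\nu'$. For $\|x^i\|>3$ we have $|\xi_i|\le\|x^i_\perp\|$, so this component is no larger than the orthogonal part of the gradient.

\emph{Step 3: no hub is low.} Suppose hub $j$ is the first low hub. If $j=0$, all gates vanish, and the $w_0$-component of \eqref{eq:hub} is at most $(-1+0.1+0.01)a$. This is a contradiction.

If $j\ge1$, then $\Sigma_j(x)=0$ and $|z_j|\le1$. So $\gamma_j=1$, and the other gates vanish. For $i$ in segment $j$ with $\xi_i\le12\lambda_i$, we have $(\nu\kappa_i+\nu')\xi_i\le0.2a$. In the second case of \eqref{eq:forces}, the $w_i$-component of \eqref{eq:ord} would thus be at most $(-3+2+0.1+0.2)a$. Hence each site in the segment has $|\xi_i|\le2\lambda_i$ or $\xi_i\ge12\lambda_i$.

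Let $i$ be the first site in $((j-1)T,jT]$ with $|\xi_i|\le2\lambda_i$. It exists because hub $j$ is low. We apply \eqref{eq:forces} at this site.
\begin{itemize}[noitemsep]
\item We have $P_i\le0$.
\item Since $\xi_{i-1}-\xi_i\ge12\lambda_{i-1}-2\lambda_i\ge8\lambda_{i-1}$, we have $b_{i-1}=1$.
\item If $i$ is ordinary, then $\xi_i-\xi_{i+1}\le2\lambda_i+2\lambda_{i+1}\le6\lambda_i$, so $b_i\le0$. If $i=jT$, the term with $b_i$ vanishes.
\end{itemize}
The $w_i$-component of the gradient is therefore at most $(-1+0.1+0.2)a$, a contradiction. So all hubs are high, including site $n$.
\end{proof}

\begin{lemma}\label{lem:robust}
There is $\tau\in(0,\frac12]$, independent of $N$, with the following property. If $\|U-U_0\|\le\tau$, then $\Delta\le C$, and every $\epsilon$-stationary point satisfies $\ip{w_n}{x^n}\ge0.8\|x^n\|>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $\|y_\delta^*-y^*\|\le\delta\Lambda_0$. For $\|x\|\ge M$ this gives $\|\nabla\Phi_\delta(x)\|\ge\Lambda/\sqrt2-2\Lambda_0>1$. So an $\epsilon$-stationary point has $\|x\|\le M$.

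By Lemma~\ref{lem:pert}, replacing $U$ with $U_0$ moves $y_t^*(x)$ by at most $2\tau\|x\|$. At such a point it therefore changes the gradient \eqref{eq:grad} by at most $C\tau M/\delta$. Choose $\tau\le1/M$ so that this is at most $\epsilon$, and apply Lemma~\ref{lem:chain}.

It remains to bound $\Delta$. For $U=U_0$,
\[
\ip{c_0}{y^*(x)-y^*(0)}=Ka\sum_{i\text{ hub}}\int_0^{\xi_i}P_i(s)\,ds,
\]
where $P_i(s)$ is computed with $\xi_i=s$ and $\varsigma_k=0$. By \eqref{eq:forces}, each integral is at least $2|\xi_i|-200$. This dominates the term $-a\xi_0$. The gated terms of $f$ are bounded, and its last three terms are smallest at $x=0$. For $\|U-U_0\|\le\tau$ we obtain
\[
\Phi(x)-\Phi(0)\ge-C-\Lambda_0\tau\|x\|+\Lambda[\|x\|-M]_+\ge-C-\Lambda_0 .\qedhere
\]
\end{proof}

Our family consists of all matrices $U$ within distance $\tau$ of some $U_0$ with admissible $v_k$. It satisfies all the bounds stated in Theorem~\ref{thm:lower}.

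\subsection{Hiding the last direction}

An oracle call at $(x,y)$ is determined by $Ux$ and $U^\top y$. Since $Q<n$, we may assume that the algorithm computes $2n-1$ products of $U$ or $U^\top$ with adaptively chosen unit vectors $q_1,\dots,q_{2n-1}$. Let $q_{2n}$ be the normalized block $x^n$ of its output, padded with zeros. If that block is zero, take any fixed unit vector.

Regard $w_i$ and $v_k/\sqrt N$ as vectors in $\R^{d_x}\times\R^{d_y}$, and denote any of them by $\hv$. They have disjoint supports and norm at most $1$. Give $w_i$ \emph{level} $2i$, and give the groups of site $i$ level $2i+1$. Then $U_0$ is a linear combination of matrices $\hv'\hv^\top$ in which the two levels differ by one. The matrix of coefficients has norm at most $1$, by the first estimate in the proof of Lemma~\ref{lem:reg}.

The product $U_0q_t$ or $U_0^\top q_t$ is thus a combination of terms $\ip\hv{q_t}\hv'$. Split it as $p_t+e_t$, where $p_t$ collects the terms in which $\hv$ has level less than $t$. Then $p_t$ depends only on $q_t$ and the vectors of level at most $t$. Moreover,
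\begin{equation}\label{eq:overlap}
\|e_t\|^2\le\frac{X_t}N,\qquad\text{where }X_t=N\sum_{\text{level}(\hv)\ge t}\ip\hv{q_t}^2 .
\end{equation}
By Lemma~\ref{lem:robust}, the output can be $\epsilon$-stationary only if $X_{2n}\ge0.64N$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $U=U_0$. When $q_t$ is issued, choose the vectors of level $t$ orthogonal to $q_1,\dots,q_t$, and answer with $p_t$. At the end, choose the vectors of level $2n+1$ orthogonal to all queries. Then $X_t=0$ for every $t$. So all answers are correct, and the algorithm fails.

Such unit vectors $w_i$ exist when $N>2n$. For $v_k$, take a vertex of the polytope of all $v\in[-1/l_k,1/r_k]^N$ that are orthogonal to $\one$ and to the relevant blocks of the queries so far. This polytope contains $0$. At most $2n+1$ entries of a vertex lie strictly inside the interval. Since the entries sum to zero, $v_k$ is admissible when $N=\lceil Cn/\zeta\rceil$. All dimensions are then $O(nN)=O(Q^2)$.
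\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Draw all hidden vectors independently. For $i\ge1$, let $w_i$ be uniform on $\{\pm N^{-1/2}\}^N$. Let $v_k$ have independent mean-zero entries in $\{-1/l_k,1/r_k\}$. Put
\[
U=U_0+\tau_1G/\sqrt N,\qquad\tau_1=\tau/(C\sqrt n),
\]
where $G$ is an independent matrix of standard Gaussians. Recall that $\mathbb E\|G\|\le\sqrt{d_x}+\sqrt{d_y}=O(\sqrt{nN})$. By Markov's inequality and the law of large numbers, $U$ belongs to our family with probability at least $0.9$ when $C$ and $N$ are large.

It suffices to show that $\mathbb P(X_{2n}\ge0.64N)\le0.1$ for every deterministic algorithm. Averaging then gives, for each randomized algorithm, a member of the family on which it succeeds with probability at most $1/9$.

\emph{The law of the answers.} By linearity, we may assume that the queries to $U$ are orthonormal, and likewise those to $U^\top$. We leave $q_{2n}$ unchanged. Let $\Pi_t$ project onto the orthogonal complement of the earlier queries on the side opposite to $q_t$. Only the $\Pi_t$-part of answer $t$ is new, because the rest is determined by earlier answers. The linear functionals of $G$ in this new part are orthogonal to all those observed before. So, conditionally on the hidden vectors and the earlier answers, the new part is Gaussian, with mean $\Pi_t(p_t+e_t)$ and covariance $\tau_1^2\Pi_t/N$.

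\emph{A reference law.} Let $\mathbb Q$ be the joint law of the hidden vectors and the answers when each such mean is replaced by $\Pi_tp_t$. By induction on $t$, under $\mathbb Q$ the query $q_t$ is independent of all vectors of level at least $t$. These vectors have disjoint supports and independent mean-zero entries of size at most $N^{-1/2}$. Hence $\mathbb E_{\mathbb Q}X_t\le1$.

\emph{Change of measure.} Let $\mathcal L_t$ be the conditional likelihood ratio of answer $t$ under $\mathbb P$ and $\mathbb Q$. The variable $X_t$ is determined by the hidden vectors and the earlier answers. Given these, \eqref{eq:overlap} shows that the second moment of $\mathcal L_t$ under $\mathbb Q$ is
\[
\exp\big(N\|\Pi_te_t\|^2/\tau_1^2\big)\le\exp(X_t/\tau_1^2).
\]
Define numbers $\beta_t$, which do not depend on $N$, and events $\Ac_t$ by
\[
\beta_t=(20n)^2\exp\Big(\tau_1^{-2}\sum_{s<t}\beta_s\Big),\qquad\Ac_t=\{X_s\le\beta_s\text{ for all }s\le t\}.
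\]
Conditioning successively gives
\[
\mathbb E_{\mathbb Q}\big[(\mathcal L_1\cdots\mathcal L_{t-1})^21_{\Ac_{t-1}}\big]\le\frac{\beta_t}{(20n)^2}.
\]
Also $\mathbb Q(X_t>\beta_t)\le1/\beta_t$. By Cauchy--Schwarz, $\mathbb P(\Ac_{t-1}\setminus\Ac_t)\le1/(20n)$. Summing over $t\le2n$ gives $\mathbb P(X_{2n}>\beta_{2n})\le0.1$. Taking $N>2\beta_{2n}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Remove the constraints, add $\frac12\|[-y]_+\|^2$ to $g$, and double all the weights. The new $g$ is $3$-smooth, and it is $1$-strongly convex in $y$. Formulas \eqref{eq:grad} and \eqref{eq:coord} hold with $[u]_+$ replaced by $\frac12(u+[u]_+)$, and now $|\varsigma_k|\le\lambda_i/100$. In particular, $D_0=\|\theta\|/2\le1$.

Two estimates change. First, $b_k$ gains the term $(l_k+r_k)N^{-1}\sum_pv_{k,p}$. This is $O(\zeta)$ by admissibility, so \eqref{eq:forces} still holds. Second, the coordinates of $y_\delta^*$ now have size at most $\sqrt{\kappa_i/N}(|\ell_k|+2\lambda_i)$. By \eqref{eq:scales}, this only enlarges the numerical constant $C_1$ in Lemma~\ref{lem:chain}. An oracle call is still determined by $Ux$ and $U^\top y$, so the remaining arguments apply unchanged.
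\end{proof}

\end{document}
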